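\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\mcI}{\mathcal{I}}
\newcommand{\mcL}{\mathcal{L}}
\newcommand{\mcN}{\mathcal{N}}
\newcommand{\mcS}{\mathcal{S}}
\newcommand{\mfb}{\mathfrak{b}}
\newcommand{\mfk}{\mathfrak{k}}
\newcommand{\mft}{\mathfrak{t}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sst}{\mathrm{ss}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\chr}{char}

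\title[Quantisation of Hypertoric Cut Spaces]{A Short Proof of the Quantisation Theorem for Hypertoric Cut Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
	We give a short proof of Brown's quantisation theorem for the symplectic cuts of a hypertoric variety of complex dimension $2n$.
	According to this theorem, the pre-quantum line orbibundle on the cut at level $d$ has no higher cohomology, its sections are those of fibre-rotation weight at most $d$ on the uncut variety, and a residual weight $x$ of slack $\mcS(x) \leq d$ has multiplicity $\binom{d - \mcS(x) + n}{n}$.
	We deduce all three statements, at every integral level $d \geq 0$, from one lemma on the \v{C}ech complex of a polynomial ring.
	The only vanishing theorem used is Serre's.
	The orbifold localisation formula for the character then follows from Brion's identity for polytopes, without index theory.
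\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

The quantisation of a compact toric variety can be computed entirely with monomials: they form a basis of the sections, and they split the \v{C}ech complex into pieces small enough to be understood by hand.
A hypertoric variety is non-compact, and the compact orbifolds obtained from it by symplectic cutting are in general not toric.
In this paper, we show that their quantisation can nevertheless be computed with monomials.

Hypertoric varieties were introduced by Bielawski and Dancer \cite{BD00}, and Hausel \cite{Hau98} proposed compactifying them by Lerman's cut \cite{Ler95}.
Brown develops this proposal in his thesis \cite{Bro23} and in \cite{Bro26a}, where he determines the quantisation of the cuts.
To describe his result, let $M_{\nu}$ be the hypertoric orbifold of a simple arrangement of hyperplanes $\{ \ell_{i} = 0 \}$, $1 \leq i \leq N$, in $(\mft^{n})^{\ast}$.
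Assume that the $\ell_{i}$ are integral and that the region on which they are all non-negative is non-empty and bounded, and put $\mcS = \sum_{i} \max\{ 0 , -\ell_{i} \}$.
Cutting by the fibre-rotation circle at a regular integral level $d > 0$ gives a compact K\"ahler orbifold $M_{\nu}^{\leq d}$ with an action of the residual torus $T^{n}$, and the pre-quantum line orbibundle $\mcL_{\nu}$ induces a line orbibundle $\mcL_{\nu}^{\leq d}$ on it.
For $d$ above every critical level, Brown proves that
\begin{equation}
	\label{eqn:intro-cohomology}
	H^{0}(M_{\nu}^{\leq d} ; \mcL_{\nu}^{\leq d}) \cong \bigoplus\nolimits_{i \leq d} H^{0}(M_{\nu} ; \mcL_{\nu})_{i},
	\qquad
	H^{q}(M_{\nu}^{\leq d} ; \mcL_{\nu}^{\leq d}) = 0 \quad (q > 0),
\end{equation}
where $i$ is the fibre-rotation weight, and that
\begin{equation}
	\label{eqn:intro-character}
	\chr_{T^{n}} H^{0}(M_{\nu}^{\leq d} ; \mcL_{\nu}^{\leq d})(e^{\xi})
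	= \sum_{x \in (\mft_{\ZZ}^{n})^{\ast} ,\ \mcS(x) \leq d} \binom{d - \mcS(x) + n}{n} e^{\langle x , \xi \rangle}.
\end{equation}
He also expresses this character as an explicit sum over the orbifold fixed points; see \cite[Theorems~6.1, 7.3, 7.12 and Corollaries~7.9, 7.13]{Bro26a}.
We refer to these statements together as the quantisation theorem.
In the sequel \cite{Bro26b}, he extends it to every positive regular integral level.

In \cite{Bro26a}, each assertion has its own proof.
The isomorphism in \eqref{eqn:intro-cohomology} comes from a Morse-theoretic description of the unstable locus and the extension of reflexive sheaves.
The vanishing comes from a computation of the canonical bundle and an orbifold Nadel theorem.
The identification of sections on $M_{\nu}$ with polynomials, needed for \eqref{eqn:intro-character}, uses Fujino's relative vanishing theorem \cite{Fuj07} on the Lawrence toric variety.
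The sequel replaces the first two arguments by Teleman's theorem \cite{Tel00} in the form due to Halpern-Leistner \cite{HL15}, which requires identifying the unstable strata and checking weights along them; the comparison with polynomials remains a separate step.
Both papers obtain the fixed-point sum from the orbifold index theorem of Kawasaki and Vergne \cite{Kaw79, Ver96}.

Our proof rests on one observation.
The cut is a torus quotient of the subvariety of $\CC^{2N+1}$ defined by $N - n$ equations, each having the degree of a product $z_{i}w_{i}$ of two coordinates.
A product of $j$ of these equations therefore has the degree of the \emph{squarefree} monomial $z_{1}w_{1} \cdots z_{j}w_{j}$.
By Lemma~\ref{lemma:squarefree}, the \v{C}ech complex of the polynomial ring is exact in the degree of the linearisation minus that of any squarefree monomial, so the equations can be imposed one at a time without creating cohomology.
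This treats $M_{\nu}$ and all its cuts at once, and gives \eqref{eqn:intro-cohomology} and \eqref{eqn:intro-character} in Theorem~\ref{thm:quantisation}.
The unstable locus never has to be described, and the argument applies unchanged to critical levels and non-simple arrangements.
For the fixed-point sum, Proposition~\ref{prop:isotropy} reads the isotropy data from the coordinates, and Theorem~\ref{thm:localisation} derives the formula from \eqref{eqn:intro-character} using Brion's identity \cite{Bri88}.

The tools are not new.
Lemma~\ref{lemma:squarefree} is a version for torus quotients of Musta\c{t}\u{a}'s toric vanishing theorem \cite[Theorem~0.1]{Mus02}, and we prove it by his method of dilating exponents; see also \cite{EMS00, Fuj07}.
Hausel and Sturmfels \cite{HS02} present $M_{\nu}$ as a complete intersection in a toric variety, and \v{S}penko and Van den Bergh \cite{SVdB18}, as well as Brown \cite[Proposition~7.10]{Bro26a}, use this to compute cohomology.
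In their setting the equations have degree zero, so no twists arise.
Cuts of hyperk\"ahler quotients are viewed as zero loci in cuts of K\"ahler quotients in \cite{FJKKW14}.
The monomial basis that we count is the one in \cite[\S7.3]{Bro26a}; it is also familiar from abelian Coulomb branches \cite[\S3]{BDG17}, \cite[\S4]{BFN18}.
Our contributions are the observation above and the lattice-point derivation of the localisation formula.

\subsection*{Organisation}

Section~\ref{sec:cuts} presents $M_{\nu}$ and its cuts as torus quotients.
Section~\ref{sec:quantisation} contains the whole proof of \eqref{eqn:intro-cohomology} and \eqref{eqn:intro-character}.
Section~\ref{sec:localisation} treats the fixed points and the localisation formula, and Section~\ref{sec:conclusion} comments on the scope of the method.

\section{Hypertoric Varieties and Their Cuts}
\label{sec:cuts}

We recall the definitions, keeping the notation and sign conventions of \cite{Bro26a} where possible.

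\subsection{Hyperplane Arrangements}

Let $u_{1} , \ldots , u_{N}$ be primitive vectors generating a lattice $\mft_{\ZZ}^{n}$ of rank $n$.
They define a surjection of compact tori $\pi : T^{N} \to T^{n}$, whose kernel $K$ is a torus of dimension $r := N - n$.
Let $\alpha_{i} \in \mfk_{\ZZ}^{\ast}$ be the restriction of the $i$-th coordinate character $\epsilon_{i}$ of $T^{N}$.
Fix $\lambda \in \ZZ^{N}$, and set
\[
	\nu := \sum\nolimits_{i} \lambda_{i}\alpha_{i}, \qquad
	\ell_{i}(x) := \langle x , u_{i} \rangle + \lambda_{i}, \qquad
	\mcS(x) := \sum\nolimits_{i} \ell_{i}(x)^{-},
\]
where $x \in (\mft^{n})^{\ast}$ and $a^{\pm} := \max\{ 0 , \pm a \}$.
The map $x \mapsto \ell(x) := (\ell_{i}(x))_{i}$ is a bijection from $(\mft_{\ZZ}^{n})^{\ast}$ to $\{ c \in \ZZ^{N} \mid \sum_{i} c_{i}\alpha_{i} = \nu \}$.

The convex function $\mcS$ is the \textbf{slack function}.
We assume that $\{ \mcS = 0 \}$ is non-empty and bounded, so that every sublevel set of $\mcS$ is compact.
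The parameter $\nu$ is \textbf{generic} if it is not in the span of fewer than $r$ of the $\alpha_{i}$.
Equivalently, the arrangement is \textbf{simple}: hyperplanes $\{ \ell_{i} = 0 \}$ with a common point have linearly independent normals.

\subsection{Quotients and Line Orbibundles}

Let a complex torus $G$ act on an affine scheme $X$ of finite type, and let $\beta$ be a character of $G$.
A function $f$ has \textbf{degree} $\beta$ if $f(g \cdot p) = \beta(g)f(p)$, and a subscript $\beta$ denotes the part of that degree.
The semistable locus $X^{\sst}(\beta)$ is the union of the affine open sets $\{ f \neq 0 \}$ with $f \in \CC[X]_{m\beta}$ and $m \geq 1$.
The trivial line bundle with fibre character $\beta$ descends to the quotient stack $X^{\sst}(\beta)/G$, and its sections over $\{ f \neq 0 \}/G$ are $(\CC[X]_{f})_{\beta}$.
Taking the part of degree $\beta$ is exact.
Hence, if $f_{1} , \ldots , f_{s}$ give a cover of $X^{\sst}(\beta)$, the cohomology of the descended bundle is that of the degree-$\beta$ part of the \v{C}ech complex
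\begin{equation}
	\label{eqn:cech}
	\bigoplus\nolimits_{i} \CC[X]_{f_{i}} \longrightarrow \bigoplus\nolimits_{i < j} \CC[X]_{f_{i}f_{j}} \longrightarrow \cdots .
\end{equation}
The same complex computes the cohomology of the sheaf of invariant sections on the GIT quotient $\Proj \bigoplus_{m \geq 0} \CC[X]_{m\beta}$.

Now let $T^{N} \times U_{1}$ act on $\CC^{2N+1}$ so that the coordinates $z_{i}$, $w_{i}$, and $y$ have weights $\epsilon_{i}$, $\eta - \epsilon_{i}$, and $\eta$, where $\eta$ is the standard character of $U_{1}$.
Put $P := \CC[z , w]$ and $h_{i} := z_{i}w_{i}$.
The components $g_{1} , \ldots , g_{r}$ of the complex moment map $\phi_{\CC} := \sum_{i} h_{i}\alpha_{i}$ are linearly independent linear forms in the $h_{i}$.
With $\mcN := \Spec P/(g_{1} , \ldots , g_{r})$, the \textbf{hypertoric variety} and its \textbf{cut} at an integer $d \geq 0$ are
\begin{equation}
	\label{eqn:quotients}
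	M_{\nu} := \mcN^{\sst}(\nu)/K_{\CC},
	\qquad
	M_{\nu}^{\leq d} := (\mcN \times \CC)^{\sst}(\nu , d)/(K_{\CC} \times \CC^{\ast}).
\end{equation}
The characters $\nu$ and $(\nu , d)$ give the line bundles $\mcL_{\nu}$ and $\mcL_{\nu}^{\leq d}$.
We let $T^{N}$ act on their fibres by $\lambda$, and on sections by pullback.
A section represented by a function of $T^{N}$-degree $\ell(x)$ then has \textbf{residual weight} $x$.
The \textbf{fibre-rotation weight} of a homogeneous section of $\mcL_{\nu}$ is its degree in $w$.
Sections on $M_{\nu}$ are always algebraic, and $F_{d}H^{0}(M_{\nu} ; \mcL_{\nu})$ denotes the sum of the fibre-rotation weight spaces $H^{0}(M_{\nu} ; \mcL_{\nu})_{i}$ with $i \leq d$.

These are the usual K\"ahler objects.
For a linear torus action and a closed invariant subvariety $X$, the Kempf--Ness theorem identifies $X^{\sst}(\beta)/G$ with the K\"ahler reduction of $X$ at $\beta$, as a complex orbifold with its pre-quantum line orbibundle, when the compact torus acts locally freely on the level set and $X$ is smooth along it; see \cite[\S6]{Kin94}, \cite[Chapter~3]{Nak99}, and \cite{GS82}.
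For generic $\nu$, this makes $M_{\nu}$ the hyperk\"ahler quotient at $(\nu , 0)$.
By reduction in stages, its symplectic cut is $Z_{d}/(K \times U_{1})$, where
\[
	Z_{d} := \Big\{ (z , w , y) \in \mcN \times \CC \ \Big|\ \tfrac{1}{2}\sum\nolimits_{i} (|z_{i}|^{2} - |w_{i}|^{2})\alpha_{i} = \nu, \quad \tfrac{1}{2}\|w\|^{2} + \tfrac{1}{2}|y|^{2} = d \Big\}.
\]
The level $d$ is \textbf{regular} if $K \times U_{1}$ acts locally freely on $Z_{d}$, and the symplectic cut is then $M_{\nu}^{\leq d}$.
It is compact, so its algebraic and holomorphic cohomology groups agree.
The residual moment map $\mu_{\RR}$ is determined by $\ell_{i} \circ \mu_{\RR} = \tfrac{1}{2}(|z_{i}|^{2} - |w_{i}|^{2})$.

\section{Higher-Cohomology Vanishing and Combinatorial Quantisation}
\label{sec:quantisation}

In this section, $\nu$ need not be generic and $d$ need not be regular.

\subsection{Squarefree Twists}

For a module $E$ over a Noetherian ring and an ideal $\mfb = (f_{1} , \ldots , f_{s})$, the local cohomology $H_{\mfb}^{q}(E)$ is the cohomology of the augmented \v{C}ech complex
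\[
	\check{C}(E) : \qquad 0 \longrightarrow E \longrightarrow \bigoplus\nolimits_{i} E_{f_{i}} \longrightarrow \bigoplus\nolimits_{i < j} E_{f_{i}f_{j}} \longrightarrow \cdots .
\]
We use Serre's vanishing theorem in the following form \cite[Proposition~15.1.5]{BS98}: if $R = \bigoplus_{m \geq 0} R_{m}$ is a Noetherian graded ring and $E$ is a finitely generated graded $R$-module, then $H_{R_{+}}^{q}(E)_{m} = 0$ for all $q \geq 0$ and all sufficiently large $m$.

\begin{lemma}
	\label{lemma:squarefree}
	Let a torus $G$ act diagonally on $\CC^{D}$, with coordinate ring $B = \CC[X_{1} , \ldots , X_{D}]$.
	Let $\beta$ be a character, and let $\mfb \subseteq B$ be the ideal generated by the spaces $B_{m\beta}$ with $m \geq 1$.
	Then, for every $e \in \{ 0 , 1 \}^{D}$ and every $q \geq 0$,
	\[
		H_{\mfb}^{q}(B)_{\beta - \deg X^{e}} = 0.
	\]
\end{lemma}

\begin{proof}
	By Gordan's lemma, the graded ring $R := \bigoplus_{m \geq 0} B_{m\beta}$ is generated by finitely many monomials.
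	Those with $m \geq 1$ generate both $R_{+}$ and $\mfb$, and we use them to form \v{C}ech complexes.
	The $R$-module $E := \bigoplus_{m \geq 0} B_{m\beta - \deg X^{e}}$ is finitely generated, because multiplication by $X^{e}$ identifies it with an ideal of $R$.
	By Serre's theorem, we may fix $m \geq 1$ such that $\check{C}(E)_{m} = \check{C}(B)_{m\beta - \deg X^{e}}$ is exact.

	The complex $\check{C}(B)$ is a direct sum of subcomplexes $\check{C}(B)_{a}$ indexed by the exponents $a \in \ZZ^{D}$.
	For a monomial $f$, the Laurent monomial $X^{a}$ lies in $B_{f}$ if and only if $X_{k}$ divides $f$ whenever $a_{k} < 0$.
	Up to isomorphism, $\check{C}(B)_{a}$ therefore depends only on the set $\{ k \mid a_{k} < 0 \}$.

	Suppose that $X^{a}$ has degree $\beta - \deg X^{e}$, and put
	\[
		a' := a + (m - 1)(a + e).
	\]
	Then $X^{a'}$ has degree $m\beta - \deg X^{e}$, so $\check{C}(B)_{a'}$ is exact.
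	If $a_{k} \geq 0$, then $a_{k}' \geq 0$.
	If $a_{k} < 0$, then $a_{k} + e_{k} \leq 0$ and so $a_{k}' < 0$.
	Hence $\check{C}(B)_{a} \cong \check{C}(B)_{a'}$ is exact.
\end{proof}

\subsection{The Moment-Map Equations}

For $c \in \ZZ^{N}$, put $p^{c} := \prod_{i} z_{i}^{c_{i}^{+}}w_{i}^{c_{i}^{-}}$.
Every monomial of $P$ is uniquely the product of some $p^{c}$ and a monomial in $h_{1} , \ldots , h_{N}$.
Completing $g_{1} , \ldots , g_{r}$ to a basis of the linear forms in the $h_{i}$ by adjoining $s_{1} , \ldots , s_{n}$, we obtain
\begin{equation}
	\label{eqn:free}
	P = \bigoplus\nolimits_{c \in \ZZ^{N}} p^{c} \, \CC[g_{1} , \ldots , g_{r} , s_{1} , \ldots , s_{n}].
\end{equation}
In particular, $g_{1} , \ldots , g_{r}$ is a regular sequence in $P$ and in $P[y]$.

\begin{proposition}
	\label{prop:comparison}
	The bundles $\mcL_{\nu}$ and $\mcL_{\nu}^{\leq d}$ have no higher cohomology, and restriction to the semistable loci gives isomorphisms
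	\[
		\CC[\mcN]_{\nu} \overset{\sim}{\longrightarrow} H^{0}(M_{\nu} ; \mcL_{\nu}),
		\qquad
		\CC[\mcN][y]_{(\nu , d)} \overset{\sim}{\longrightarrow} H^{0}(M_{\nu}^{\leq d} ; \mcL_{\nu}^{\leq d}).
	\]
\end{proposition}

\begin{proof}
	Let $(B , G , \beta)$ be either $(P , K_{\CC} , \nu)$ or $(P[y] , K_{\CC} \times \CC^{\ast} , (\nu , d))$, and let $\mfb$ be as in Lemma~\ref{lemma:squarefree}.
	All the $h_{i}$ and $g_{k}$ have degree $\eta$, restricted to $G$.
	Put $B^{(k)} := B/(g_{1} , \ldots , g_{k})$ for $0 \leq k \leq r$.
	We claim that
	\[
		H_{\mfb}^{q}(B^{(k)})_{\beta - j\eta} = 0 \qquad \text{for all } q \geq 0 \text{ and } 0 \leq j \leq r - k.
	\]
	For $k = 0$, this is Lemma~\ref{lemma:squarefree} with $X^{e} = h_{1} \cdots h_{j}$.
	For $k \geq 1$, multiplication by $g_{k}$ is injective on $B^{(k-1)}$ with cokernel $B^{(k)}$, which gives an exact sequence
	\[
		H_{\mfb}^{q}(B^{(k-1)})_{\beta - j\eta} \longrightarrow H_{\mfb}^{q}(B^{(k)})_{\beta - j\eta} \longrightarrow H_{\mfb}^{q+1}(B^{(k-1)})_{\beta - (j+1)\eta}.
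	\]
	The outer terms vanish by induction, and the claim follows.

	Taking $k = r$ shows that $\check{C}(B^{(r)})_{\beta}$ is exact.
	Every homogeneous element of $B^{(r)}$ lifts to one of $B$, so the monomial generators of $\mfb$ give a cover of the semistable locus of $X = \Spec B^{(r)}$.
	Thus, in degree $\beta$, the complex \eqref{eqn:cech} is a resolution of $\CC[X]_{\beta}$, as required.
\end{proof}

\subsection{The Quantisation Theorem}

It remains to count monomials.

\begin{theorem}[Quantisation of the Cut Spaces]
	\label{thm:quantisation}
	Let $d \geq 0$ be an integer. Then:
	\begin{enumerate}[(i)]
		\item $H^{q}(M_{\nu}^{\leq d} ; \mcL_{\nu}^{\leq d}) = 0$ and $H^{q}(M_{\nu} ; \mcL_{\nu}) = 0$ for every $q > 0$;
		\item sending a section $f$ of fibre-rotation weight $i \leq d$ to $y^{d-i}f$ defines a $T^{n}$-equivariant isomorphism
		\[
			\Psi_{d} : F_{d}H^{0}(M_{\nu} ; \mcL_{\nu}) \overset{\sim}{\longrightarrow} H^{0}(M_{\nu}^{\leq d} ; \mcL_{\nu}^{\leq d}),
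		\]
		which for $d \geq 1$ induces $H^{0}(M_{\nu} ; \mcL_{\nu})_{d} \cong H^{0}(M_{\nu}^{\leq d} ; \mcL_{\nu}^{\leq d}) \big/ y H^{0}(M_{\nu}^{\leq d-1} ; \mcL_{\nu}^{\leq d-1})$;
		\item the fibre-rotation weights are non-negative, and a residual weight $x \in (\mft_{\ZZ}^{n})^{\ast}$ has multiplicity $\binom{d - \mcS(x) + n}{n}$ in $H^{0}(M_{\nu}^{\leq d} ; \mcL_{\nu}^{\leq d})$ if $\mcS(x) \leq d$, and zero otherwise.
		In particular, this space is finite-dimensional and its character is \eqref{eqn:intro-character}.
	\end{enumerate}
\end{theorem}

\begin{proof}
	Proposition~\ref{prop:comparison} gives (i), and its isomorphisms respect the residual and fibre-rotation weights, since they are restriction maps.
	Write $\CC[\mcN]_{\nu , i}$ for the part of $\CC[\mcN]_{\nu}$ of degree $i$ in $w$.
	Then
	\[
		\CC[\mcN][y]_{(\nu , d)} = \bigoplus\nolimits_{i \leq d} y^{d-i} \, \CC[\mcN]_{\nu , i},
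	\]
	which proves (ii).
	By \eqref{eqn:free}, the part of $\CC[\mcN]_{\nu}$ of residual weight $x$ is $p^{\ell(x)}\CC[s_{1} , \ldots , s_{n}]$.
	Here $p^{\ell(x)}$ has degree $\mcS(x) \geq 0$ in $w$, and each $s_{j}$ has degree one.
	The weight-$x$ part of $\CC[\mcN][y]_{(\nu , d)}$ therefore has a basis consisting of $p^{\ell(x)}$ times the monomials of degree $d - \mcS(x)$ in the $n + 1$ variables $s_{1} , \ldots , s_{n} , y$.
	Since $\{ \mcS \leq d \}$ is compact, this proves (iii).
\end{proof}

\begin{remark}
	Suppose that $\nu$ is generic and that every real level in $[d-1 , d]$ is regular.
	Then the two cuts in (ii) are the same complex orbifold, and $y$ is the canonical section of its cut divisor $\{ y = 0 \}$.
	Indeed, a point is semistable at level $\delta$ when $(\nu , \delta)$ lies in the cone spanned by the degrees of its non-zero coordinates, and these $\delta$ form a closed interval.
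	At an endpoint, $(\nu , \delta)$ is a non-negative combination of at most $r$ of these degrees.
	By genericity, they belong to coordinates $z_{i}$ or $w_{i}$ with $r$ distinct indices.
	Hence $Z_{\delta}$ has a point with only $r$ non-zero coordinates, and $\delta$ is not regular.
\end{remark}

\section{Isotropy Data and Equivariant Localisation}
\label{sec:localisation}

From now on, $\nu$ is generic and $d > 0$ is a regular integral level.
We describe the fixed points, and then rearrange \eqref{eqn:intro-character} into a sum over them.
We write $t^{x} := e^{\langle x , \xi \rangle}$ for $\xi \in \mft_{\CC}^{n}$.

\subsection{Vertices of the Moment Polyptych}

Brown's \textbf{moment polyptych} $\Delta_{\nu}^{\leq d}$ is the subdivision of $\{ \mcS \leq d \}$ induced by the arrangement.
Its cells are the non-empty sets $F \cap \{ \mcS \leq d \}$ and $F \cap \{ \mcS = d \}$, where $F$ is a closed face of the arrangement, and $\mcS$ is affine on each of them.
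For a point $v$ with $\mcS(v) \leq d$, the equations
\begin{equation}
	\label{eqn:orbit}
	\tfrac{1}{2}|z_{i}|^{2} = \ell_{i}(v)^{+}, \qquad
	\tfrac{1}{2}|w_{i}|^{2} = \ell_{i}(v)^{-}, \qquad
	\tfrac{1}{2}|y|^{2} = d - \mcS(v)
\end{equation}
define a single $(T^{N} \times U_{1})$-orbit in $Z_{d}$.
Put
\[
	\mcI_{v} := \{ j \mid \ell_{j}(v) = 0 \}, \qquad
	A = A_{v} := \{ i \mid \ell_{i}(v) < 0 \}, \qquad
	u_{A} := -\sum\nolimits_{i \in A} u_{i}.
\]
The \textbf{normals at $v$} are the vectors $u_{j}$ with $j \in \mcI_{v}$, together with $-u_{A}$ if $\mcS(v) = d$.
Their annihilator is the direction space of the smallest cell containing $v$.

The normals at $v$ are linearly independent.
For the $u_{j}$, this is simplicity.
If $\mcS(v) = d$ and $u_{A}$ were in their span, then $\mcS$ would equal $d$ on the smallest closed face of the arrangement containing $v$.
This face contains no line, so it contains a point lying on $n$ hyperplanes.
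There, \eqref{eqn:orbit} would give a point of $Z_{d}$ with only $r$ non-zero coordinates, whose stabiliser in the $(r+1)$-dimensional torus $K \times U_{1}$ is infinite, contrary to regularity.

The vertices of $\Delta_{\nu}^{\leq d}$ are therefore the \textbf{interior vertices}, with $\mcS(v) < d$ and $|\mcI_{v}| = n$, and the \textbf{boundary vertices}, with $\mcS(v) = d$ and $|\mcI_{v}| = n - 1$.
The normals at a vertex $v$ form a basis of a lattice $\Lambda_{v} \subseteq \mft_{\ZZ}^{n}$, and we set $\Gamma_{v} := \mft_{\ZZ}^{n}/\Lambda_{v}$.
In the dual basis of $\Lambda_{v}^{\vee}$, let $\varrho_{j}$ correspond to $u_{j}$ and, at a boundary vertex, let $\vartheta$ correspond to $-u_{A}$.
At an interior vertex, put $\vartheta := 0$.
In both cases, put $\varsigma_{j} := \vartheta - \varrho_{j}$, and define a list of $2n$ weights by
\[
	W_{v} :=
	\begin{cases}
		(\varrho_{j} , \varsigma_{j})_{j \in \mcI_{v}}, & \text{if } v \text{ is an interior vertex}, \\
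		(\varrho_{j} , \varsigma_{j})_{j \in \mcI_{v}} ,\ \vartheta ,\ \vartheta, & \text{if } v \text{ is a boundary vertex}.
	\end{cases}
\]
These are the normalised edge vectors of \cite[\S5.2]{Bro26a}; at a boundary vertex, $\varsigma_{j}$ lies along the cut face because it annihilates $u_{A \cup \{ j \}} = u_{A} - u_{j}$.
Finally,
\begin{equation}
	\label{eqn:vertex-pairings}
	\langle v , u_{j} \rangle = -\lambda_{j} \quad (j \in \mcI_{v}),
	\qquad
	\langle v , -u_{A} \rangle = -d - \sum\nolimits_{i \in A} \lambda_{i} \quad \text{if } \mcS(v) = d,
\end{equation}
so that $v \in \Lambda_{v}^{\vee}$.

\subsection{Isotropy Data}

The next proposition gives these data their geometric meaning.

\begin{proposition}
	\label{prop:isotropy}
	The map $\mu_{\RR}$ is a bijection from the $T^{n}$-fixed points of $M_{\nu}^{\leq d}$ to the vertices of $\Delta_{\nu}^{\leq d}$, and boundary vertices correspond to points of the cut divisor.
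	At the point over $v$, the local orbifold group is $\Gamma_{v}$, and the covering torus $\mft^{n}/\Lambda_{v}$ acts with weights $W_{v}$ on the tangent space and with weight $-v$ on the fibre of $\mcL_{\nu}^{\leq d}$.
\end{proposition}

\begin{proof}
	Let $p = (z , w , y) \in Z_{d}$, $v := \mu_{\RR}(p)$, and $I := \{ i \mid z_{i} = w_{i} = 0 \} \subseteq \mcI_{v}$.
	The image of $p$ is fixed if and only if the $(T^{N} \times U_{1})$-orbit of $p$ has dimension $r + 1$.
	This dimension is the rank of the weights of the non-zero coordinates, which is $N - |I|$ if $(h , y) = 0$ at $p$, and $N - |I| + 1$ otherwise.
	So the image is fixed if and only if either $|I| = n - 1$ and $(h , y) = 0$, or $|I| = n$ and $(h , y) \neq 0$.

	The $u_{i}$ with $i \in I$ are independent, so the $\alpha_{i}$ with $i \notin I$ span $\mfk^{\ast}$.
	If $|I| = n$, they form a basis, and $\phi_{\CC}(p) = 0$ forces $h = 0$.
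	Thus $h = 0$ at every fixed point.
	It follows that \eqref{eqn:orbit} holds, that $I = \mcI_{v}$, and that $v$ is a boundary vertex in the first case and an interior vertex in the second.
	Conversely, for each vertex, the orbit \eqref{eqn:orbit} satisfies the criterion and so gives exactly one fixed point.

	The stabiliser $T_{v}$ of such a point $p$ consists of the $(t , \tau) \in T^{N} \times U_{1}$ with $t_{i} = 1$ when $\ell_{i}(v) > 0$, with $t_{i} = \tau$ when $i \in A$, and with $\tau = 1$ if $v$ is interior.
	It is a torus with coordinates $t_{j}$ for $j \in I$ and, at a boundary vertex, $\tau$.
	The map to $T^{n}$ sends the corresponding cocharacters to the normals at $v$.
	Hence $T_{v} \cong \mft^{n}/\Lambda_{v}$, its intersection with $K \times U_{1}$ is $\Gamma_{v}$, and $\epsilon_{j}$ and $\eta$ restrict to $\varrho_{j}$ and $\vartheta$.
	By \eqref{eqn:vertex-pairings}, the fibre character $(\lambda , d)$ restricts to $-v$.

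	For $i \notin I$, one of $z_{i}$ and $w_{i}$ has $T_{v}$-weight zero, so the other has weight $\vartheta$.
	The differential of $\phi_{\CC}$ at $p$ is surjective, as its image contains every $\alpha_{i}$ with $i \notin I$.
	The tangent representation is therefore obtained from $\CC^{2N+1}$ by removing $r$ lines of weight $\vartheta$ for the equations and $r + 1$ trivial lines for the orbit.
	Its character is
	\[
		\sum\nolimits_{j \in I} (t^{\varrho_{j}} + t^{\varsigma_{j}}) + \big[ (N - |I|)(1 + t^{\vartheta}) + t^{\vartheta} - rt^{\vartheta} - (r + 1) \big].
	\]
	The bracket is zero when $|I| = n$ and $\vartheta = 0$, and it is $2t^{\vartheta}$ when $|I| = n - 1$.
\end{proof}

\subsection{The Localisation Formula}

Call a function $f$ on a lattice \textbf{summable} if the formal series $\sum_{x} f(x)t^{x}$ becomes a Laurent polynomial on multiplication by some non-zero Laurent polynomial.
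Dividing the product by the multiplier gives a rational function $[f]$, which does not depend on the multiplier.
The map $f \mapsto [f]$ is linear, respects products in separate variables, and commutes with differentiation and translation in $\xi$.

Brion's identity states that, if $Q$ is a rational polytope and $C_{v}Q$ is its tangent cone with apex at the vertex $v$, then $[\one_{Q}] = \sum_{v} [\one_{C_{v}Q}]$; see \cite{Bri88}, or \cite[\S\S VIII.3--4]{Bar02} and \cite{BHS09} for elementary proofs.
Differentiating in $\xi$ gives
\begin{equation}
	\label{eqn:brion}
	[\varphi \one_{Q}] = \sum\nolimits_{v} [\varphi \one_{C_{v}Q}] \qquad \text{for every polynomial } \varphi.
\end{equation}

\begin{theorem}[Equivariant Localisation Formula]
	\label{thm:localisation}
	Let $\nu$ be generic and let $d > 0$ be a regular integral level.
	For every $\xi \in \mft_{\CC}^{n}$ at which no denominator vanishes,
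	\begin{equation}
		\label{eqn:localisation}
		\sum_{q \geq 0} (-1)^{q} \chr_{T^{n}} H^{q}(M_{\nu}^{\leq d} ; \mcL_{\nu}^{\leq d})(e^{\xi})
		= \sum_{v} \frac{1}{|\Gamma_{v}|} \sum_{\gamma \in \Gamma_{v}}
		\frac{ e^{2\pi\sqrt{-1}\langle v , \gamma \rangle} \, t^{v} }{ \prod_{\omega \in W_{v}} \big( 1 - e^{2\pi\sqrt{-1}\langle \omega , \gamma \rangle} \, t^{\omega} \big) },
	\end{equation}
	where $v$ runs over the vertices of $\Delta_{\nu}^{\leq d}$.
\end{theorem}

By Proposition~\ref{prop:isotropy}, the term indexed by $v$ is the Kawasaki contribution of the fixed point over $v$, so this is \cite[Theorem~6.1]{Bro26a}.

\begin{proof}
	Let $b(c) := (c + 1) \cdots (c + n)/n!$, and let $f$ equal $b(d - \mcS)$ on $\{ \mcS \leq d \}$ and zero elsewhere.
	By Theorem~\ref{thm:quantisation}, the left-hand side of \eqref{eqn:localisation} is $[f]$, taken over $(\mft_{\ZZ}^{n})^{\ast}$.
	Since $f$ is polynomial on each cell $Q$, inclusion--exclusion gives $f = \sum_{Q} \varphi_{Q}\one_{Q}$ for some polynomials $\varphi_{Q}$.
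	By \eqref{eqn:brion},
	\[
		[f] = \sum\nolimits_{v} [f_{v}], \qquad \text{where} \quad f_{v} := \sum\nolimits_{Q \ni v} \varphi_{Q}\one_{C_{v}Q}.
	\]
	The function $f_{v}$ agrees with $f$ near $v$ and is polynomial on each open ray from $v$, and these two properties determine it.
	Near $v$, the function $d - \mcS$ agrees with
	\[
		c_{v} := d + \sum\nolimits_{i \in A} \ell_{i} - \sum\nolimits_{j \in \mcI_{v}} \ell_{j}^{-},
	\]
	which is affine on each such ray.
	Hence $f_{v} = b(c_{v})$ at an interior vertex, and $f_{v} = b(c_{v})\one_{\{ c_{v} \geq 0 \}}$ at a boundary vertex.

	Averaging over the translations $\xi \mapsto \xi + 2\pi\sqrt{-1}\gamma$, with $\gamma \in \Gamma_{v}$, extracts from a series on $\Lambda_{v}^{\vee}$ the terms with exponent in $(\mft_{\ZZ}^{n})^{\ast}$.
	It therefore suffices to prove that, over the finer lattice $\Lambda_{v}^{\vee}$,
	\begin{equation}
		\label{eqn:local-sum}
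		[f_{v}] = t^{v} \prod\nolimits_{\omega \in W_{v}} (1 - t^{\omega})^{-1}.
	\end{equation}

	Suppose first that $v$ is interior.
	Write $x = v + \sum_{j} k_{j}\varrho_{j}$ with $k \in \ZZ^{\mcI_{v}}$, so that $\ell_{j}(x) = k_{j}$.
	Then $c_{v}$ is an affine function of $k$ minus $\sum_{j} k_{j}^{-}$.
	Expand $b(c_{v})$ as a polynomial of degree $n$ in the $2n$ quantities $k_{j}$ and $k_{j}^{-}$.
	Each monomial contributes a product of one-variable series.
	If it omits some $k_{j}^{-}$, its contribution is zero, because $\sum_{k \in \ZZ} k^{m}T^{k}$ is annihilated by $(1 - T)^{m+1}$.
	The only remaining term is $\prod_{j} (-k_{j}^{-})$, whose coefficient is one since $b$ has leading term $c^{n}/n!$.
	Now \eqref{eqn:local-sum} follows on putting $T = t^{\varrho_{j}}$ in
	\[
		\sum\nolimits_{k \in \ZZ} (-k^{-})T^{k} = \frac{-T^{-1}}{(1 - T^{-1})^{2}} = \frac{1}{(1 - T)(1 - T^{-1})}.
	\]

	Suppose next that $v$ is a boundary vertex.
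	Since $k^{+}\varrho_{j} + k^{-}\varsigma_{j} = k\varrho_{j} + k^{-}\vartheta$, each $x \in \Lambda_{v}^{\vee}$ can be written uniquely as
	\[
		x = v + \sum\nolimits_{j \in \mcI_{v}} (k_{j}^{+}\varrho_{j} + k_{j}^{-}\varsigma_{j}) + c\vartheta, \qquad k_{j} , c \in \ZZ,
	\]
	and then $\ell_{j}(x) = k_{j}$ and $c_{v}(x) = c$.
	Summing over $c \geq 0$ and over each $k_{j}$ gives
	\[
		[f_{v}] = \frac{t^{v}}{(1 - t^{\vartheta})^{n+1}} \prod_{j \in \mcI_{v}} \left( \frac{1}{1 - t^{\varrho_{j}}} + \frac{t^{\varsigma_{j}}}{1 - t^{\varsigma_{j}}} \right)
		= \frac{t^{v}}{(1 - t^{\vartheta})^{n+1}} \prod_{j \in \mcI_{v}} \frac{1 - t^{\vartheta}}{(1 - t^{\varrho_{j}})(1 - t^{\varsigma_{j}})};
	\]
	the series may be multiplied because the weights in $W_{v}$ lie in an open half-space.
	As $|\mcI_{v}| = n - 1$, two factors $1 - t^{\vartheta}$ remain in the denominator, which proves \eqref{eqn:local-sum}.
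\end{proof}

\begin{example}[$A_{2}$-Resolution]
	Take $n = 1$ and $\ell(x) = (x , 1 - x , 2 - x)$.
	At level $d = 2$, the vertices are $-2$, $0$, $1$, $2$, and $5/2$.
	The last has $\Gamma_{v} \cong \ZZ/2\ZZ$ and $\vartheta = -1/2$.
	Theorems~\ref{thm:quantisation} and~\ref{thm:localisation} give the two sides of
	\[
		t^{-2} + 2t^{-1} + 3 + 3t + 2t^{2}
		= \frac{t^{-2}}{(1 - t)^{2}} + \frac{1 + t + t^{2}}{(1 - t)(1 - t^{-1})}
		+ \frac{1}{2} \left( \frac{t^{5/2}}{(1 - t^{-1/2})^{2}} - \frac{t^{5/2}}{(1 + t^{-1/2})^{2}} \right),
	\]
	and both equal $(t^{-2} - t - t^{2} - t^{3} + 2t^{4})/(1 - t)^{2}$.
	The level $d = 1 = \mcS(2)$ is critical.
	Theorem~\ref{thm:quantisation} still applies to the quotient \eqref{eqn:quotients}, and gives the character $t^{-1} + 2 + 2t + t^{2}$.
\end{example}

\section{Conclusion}
\label{sec:conclusion}

The proof of Proposition~\ref{prop:comparison} uses two properties of the moment-map equations: they form a regular sequence, and every product of distinct equations has the degree of a squarefree monomial.
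Neither property involves the linearisation.
This explains why the uncut variety, the outer cuts, and the inner cuts need no separate treatment.
Genericity and regularity matter only when the quotients are to be read as K\"ahler orbifolds and the character as a sum over their fixed points.

The method does depend on the group being a torus, since Lemma~\ref{lemma:squarefree} needs the unstable locus of the ambient vector space to be defined by monomials.
It therefore does not apply as it stands to non-abelian hyperk\"ahler quotients, or to the Higgs-bundle moduli spaces that motivate \cite{Bro26a}.
For those, the approach through Teleman's theorem in \cite{Bro26b} seems the more natural starting point.

\end{document}
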